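\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}

\title[Semilinear waves on product spaces]{The critical power for semilinear wave equations on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strauss conjecture, product space, waveguide, lifespan}
\subjclass[2020]{35L71, 35B33, 35B44}

\begin{document}

\begin{abstract}
We determine the critical power for small solutions of $\Box u=|u|^p$ on $\R^n\times M$, where $M$ is a compact manifold subject only to a bound on its dimension. For $n=2,3,4$ it is the Strauss exponent $p_S(n)$. This includes $\R^3\times M$ for every closed $M$ of dimension at most six. For $n\ge5$ the Strauss conjecture fails, already on $\R^n\times S^1$: the critical power is $1+4/n>p_S(n)$, and it belongs to the range of global existence. Below it, all small data that depend on the compact variable lead to blow-up, and we find the exact order of the lifespan.
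\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{pn}
\begin{aligned}
&(\partial_t^2-\Delta_x-\Delta_M)u=|u|^p,\qquad (t,x,y)\in[0,T)\times\R^n\times M,\\
&u(0)=\ep f,\qquad \partial_tu(0)=\ep g,
\end{aligned}
\end{equation}
where $n\ge2$, $p>1$, $\ep>0$ is small and $u$ is real valued. Here $M$ is a smooth compact connected Riemannian manifold of dimension $m\ge1$. It may have a boundary, on which we impose the Neumann condition. We normalize its measure to have total mass one.

Let $A=-\Delta_M$, and let $\{e_j\}_{j\ge0}$ be a real orthonormal basis of $L^2(M)$ with
\[
Ae_j=\mu_j^2e_j,\qquad 0=\mu_0<\mu_1\le\mu_2\le\cdots,\qquad e_0=1.
\]
We write $h_j=\int_Mhe_j\,dy$, $\Pi h=h_0$, $\Pi^\perp=1-\Pi$ and $\cH^s=\mathcal D(A^{s/2})$. The data are fixed throughout. We assume that $f,g\in C_0^\infty(\R^n;\cH^k)$ for every $k$ and that they vanish for $|x|\ge R$. For closed $M$ this just says that they are smooth and compactly supported.

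With $\Lambda=\sqrt{-\Delta_x+A}$, the integral form of \eqref{pn} is
\begin{equation}\label{IE}
u=\ep u^0+L|u|^p,
\end{equation}
where
\[
u^0(t)=\cos(t\Lambda)f+\frac{\sin t\Lambda}{\Lambda}g,\qquad
LF(t)=\int_0^t\frac{\sin(t-t')\Lambda}{\Lambda}F(t')\,dt'.
\]
Thus $u_0$ solves a wave equation on $\R^n$, and $u_j$ solves a Klein--Gordon equation with mass $\mu_j$ when $j\ge1$. Put
\[
K_T=\{(t,x):0\le t\le T,\ |x|\le t+R\},\qquad p_*=1+\frac4{n-1}.
\]
A solution on $[0,T_0)$ is a function that vanishes for $|x|>t+R$, belongs to $L^p(K_T\times M)$ for all $T<T_0$, and satisfies \eqref{IE}. When $p\le p_*$ we also require
\begin{equation}\label{class}
u\in L^{p+1}(K_T;L^\infty(M))\quad\text{for all }T<T_0.
\end{equation}
Solutions are unique in this class (Theorem \ref{local}). The lifespan $T_\ep$ is the supremum of the $T_0$ for which a solution exists.

When $M$ is a point, Strauss \cite{St} conjectured that the critical power is the positive root $p_S(n)$ of
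\[
(n-1)p^2-(n+1)p-2=0.
\]
The cases $n=3$ and $n=2$ are due to John \cite{J} and Glassey \cite{G2}. Blow-up for $p<p_S(n)$ in higher dimensions was proved by Sideris \cite{Si}, and for $p=p_S(n)$ in \cite{Sc,YZ,Z}. Global existence for $p_S(n)<p\le p_*$ in all dimensions was proved by Georgiev, Lindblad and Sogge \cite{GLS}, and again by Tataru \cite{T}. Larger powers are treated in \cite{LS}. The same range of global existence was later obtained in several asymptotically flat geometries, see for instance \cite{HMSSZ,LMSTW}.

A product $\R^n\times M$ is not asymptotically Euclidean, and it has trapped geodesics through every point. Such spaces arise as waveguides and in Kaluza--Klein theory. Small data results for smooth nonlinearities were obtained in \cite{LR,MSS} for waveguides, and by Huneau and Stingo \cite{HS} and Hou, Tao and Yin \cite{HTY} for quasilinear and fully nonlinear equations with $M=S^1$. For power nonlinearities, the closest work is that of Hari and Visciglia \cite{HV}. They proved small data scattering for the equation with a positive mass, for $n\le5$ and a range of powers $p\ge\max\{2,1+4/n\}$. They explicitly leave out the massless equation, because of its zero mode. To our knowledge, the critical power for \eqref{pn} was not known for any $M$ of positive dimension.

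\begin{thm}\label{main}
Assume one of the following.
\begin{enumerate}
\item[(i)] $2\le n\le4$ and $p>p_S(n)$. Moreover $n+m\le9$, or $n+m\le8$ if $M$ has a boundary.
\item[(ii)] $n\ge5$, $1+4/n\le p\le p_*$ and $m<2p+1$.
\end{enumerate}
Then \eqref{pn} has a global solution for all sufficiently small $\ep$.
\end{thm}

\begin{thm}\label{blow}
Let $n\ge2$, $1<p<\min\{2,1+4/n\}$ and $m<2p+1$. Suppose that $(\Pi^\perp f,\Pi^\perp g)\ne(0,0)$. Then there are $c,C>0$ such that, for all sufficiently small $\ep$,
\[
c\,\ep^{-\frac{2(p-1)}{4-n(p-1)}}\le T_\ep\le C\,\ep^{-\frac{2(p-1)}{4-n(p-1)}}.
\]
\end{thm}

The condition $m<2p+1$ always holds if $m\le3$. No sign condition on the data is needed in Theorem \ref{blow}.

Data independent of $y$ reduce \eqref{pn} to the Euclidean problem, so the condition $p>p_S(n)$ in (i) is necessary. At $p=1+4/n$ the Strauss polynomial equals $(p-1)(2-p)$. Hence $1+4/n>p_S(n)$ exactly when $n\ge5$. Under the stated bounds on $m$, the critical power is therefore
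\[
\max\Big\{p_S(n),\ 1+\frac4n\Big\},
\]
whatever the geometry of $M$. For $n\ge5$ and $p_S(n)<p<1+4/n$, Theorem \ref{blow} and \cite{GLS} show that the solution is global for small $\ep$ if and only if the data are independent of $y$.

\begin{remark}
The bounds on $m$ come from the limited smoothness of $|u|^p$, and we do not claim that they are optimal. They allow powers that are energy supercritical in dimension $n+m$, such as all $p>1+\sqrt2$ for $n=3$, $m=6$. For $n\ge5$ we stop at the conformal power $p_*$, as in \cite{GLS}.
\end{remark}

The new exponent has a simple explanation. The massive modes have size $\ep t^{-n/2}$ in the interior of the light cone. Their $p$-th power has positive mean on $M$, and so generates a massless wave of size $\ep^pt^{2-np/2}$. This wave overtakes the self-similar size $t^{-2/(p-1)}$ exactly when $p<1+4/n$. A similar threshold is known for slowly decaying data on $\R^n$ \cite{A}. For global existence we measure the whole solution with conformal weights, and its massive part also with weights in time. The two estimates close because $\Pi^\perp|u|^p$ is bounded linearly in $\Pi^\perp u$.

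Section 2 collects linear estimates. Section 3 treats the nonlinearity on the spaces $\cH^s$, and Section 4 contains the weighted estimates. Theorems \ref{main} and \ref{blow} are proved in Sections 5 and 6. Implicit constants may depend on $n,M,p,R,f,g$, but not on $\ep$ or $T$.

\section{Preliminaries}

For $1<p\le p_*$ we set
\begin{gather*}
q=p+1,\qquad \delta=\frac12-\frac1q,\qquad d=\min\Big\{n\delta,\frac2q\Big\},\qquad \nu=1+d-2n\delta,\\
\gamma=\frac{1-(n+1)\delta}{p-1},\qquad \kappa=\frac2{p-1}-\frac n2 .
\end{gather*}
Then $pq'=q$ and $2/q=1-2\delta$, and $\kappa>0$ exactly when $p<1+4/n$. The condition $p\le p_*$ means $(n+1)\delta\le1$. Hence $\nu\ge0$, $\gamma\ge0$ and $d\ge(n-1)\delta$, with strict inequalities if $p<p_*$. Direct computation gives
\begin{gather}
\gamma-\frac1{2q}=\frac\kappa q,\qquad \frac2q-n\delta=\frac{(p-1)\kappa}q,\label{id}\\
p>p_S(n)\iff p\gamma<\frac1q\iff\frac{(n-1)(p-1)}2>1+\frac1p .\label{str}
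\end{gather}
We write $\omega_\mu=\sqrt{\mu^2-\Delta_x}$.

\begin{lemma}\label{disp}
Let $1<p\le p_*$ and $0\le\sigma\le s\le\sigma+\nu$. Then for $t,T>0$
\begin{align}
\Big\|\frac{\sin t\Lambda}\Lambda\Pi^\perp h\Big\|_{L^q(\R^n;\cH^s)}&\lesssim t^{-d}\|\Pi^\perp h\|_{L^{q'}(\R^n;\cH^\sigma)},\label{d1}\\
\|\Pi^\perp u^0(t)\|_{L^q(\R^n;\cH^s)}&\lesssim(1+t)^{-d},\label{d2}\\
\|LF\|_{L^q(K_T;\cH^s)}&\le C_T\|F\|_{L^{q'}(K_T;\cH^\sigma)},\label{d3}
\end{align}
where $F$ is supported in $K_T\times M$. If $p=p_*$, then $C_T$ is independent of $T$.
\end{lemma}

\begin{proof}
We recall the Klein--Gordon estimate \cite{B,GV}: for $0\le\theta\le1$ and $t\ne0$,
\[
\|e^{it\omega_1}h\|_{B^0_{q,2}}\lesssim|t|^{-(n-1+\theta)\delta}\|h\|_{B^{(n+1+\theta)\delta}_{q',2}}.
\]
Choose $\theta$ with $(n-1+\theta)\delta=d$. Then $(n+1+\theta)\delta=d+2\delta\le1$. Since $B^0_{q,2}\subset L^q$ and $L^{q'}\subset B^0_{q',2}$, we obtain the case $\mu=1$ of
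\begin{equation}\label{d4}
\|\omega_\mu^{-1}e^{it\omega_\mu}h\|_{L^q}\lesssim\mu^{-\nu}|t|^{-d}\|h\|_{L^{q'}}.
\end{equation}
The case of general $\mu>0$ follows by scaling.

We sum over the modes as in \cite{TV,HV}. As $q'\le2\le q$, Minkowski's inequality gives $\ell^2_jL^q_x\subset L^q_x\ell^2_j$ and $L^{q'}_x\ell^2_j\subset\ell^2_jL^{q'}_x$. So \eqref{d4} implies \eqref{d1}. It also implies \eqref{d2} for $t\ge1$, because $\|g_j\|_{L^{q'}}$ and $\|\omega_{\mu_j}f_j\|_{L^{q'}}$ decrease faster than any power of $\mu_j$. For $t\le1$, \eqref{d2} follows from the Sobolev embedding.

For the zero mode we use the estimate of Strichartz \cite{Str},
\[
\|\omega_0^{-1}\sin(t\omega_0)h\|_{L^q}\lesssim t^{1-2n\delta}\|h\|_{L^{q'}},\qquad (n+1)\delta\le1.
\]
The exponents $-d$ and $1-2n\delta$ are at least $-2/q$, with equality if $p=p_*$. Convolution with $|t|^{-2/q}$ maps $L^{q'}(\R)$ to $L^q(\R)$ by the Hardy--Littlewood--Sobolev inequality. This proves \eqref{d3}.
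\end{proof}

Our conformal weight is
\[
\Omega(t,x)=(t+R+1)^2-|x|^2 .
\]
On $K_T$ we have $1+t\le\Omega\lesssim(1+t)^2$. The standard decay estimate for free waves with smooth compactly supported data reads
\begin{equation}\label{free}
|\Pi u^0|\lesssim\Omega^{-(n-1)/2}\quad\text{on }K_T.
\end{equation}
We use Tataru's scale invariant form \cite{T} of the weighted Strichartz estimate of \cite{GLS}, with the vertex of the cone placed at $t=-R-1$.

\begin{prop}[Tataru]\label{tat}
Let $2<q<2(n+1)/(n-1)$ and
\[
\gamma_1<\frac{n-1}2-\frac nq,\qquad \gamma_2=\gamma_1-\frac{n-1}2+\frac{n+1}q .
\]
If $G=G(t,x)$ is supported in $K_T$, then
\[
\|\Omega^{\gamma_1}LG\|_{L^q(K_T)}\lesssim\|\Omega^{\gamma_2}G\|_{L^{q'}(K_T)}.
\]
\end{prop}

In our notation the two conditions are $\gamma_2<1/q$ and $\gamma_1=\gamma_2-(p-1)\gamma$.

The next lemma is needed only for $p>p_*$. Call $(a,r)$ admissible if $2<a\le\infty$, $2\le r\le\infty$ and $\frac1a\le\frac{n-1}2(\frac12-\frac1r)$. Fix a real $\beta\in C_0^\infty((1/2,2))$ with $\sum_{\lambda\in2^{\mathbb Z}}\beta^2(\xi/\lambda)=1$ for $\xi>0$.

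\begin{lemma}\label{loc}
Let either $H=\Lambda$ on $\R^n\times M$ and $\rho_\lambda=\lambda^n(1+\lambda)^m$, or $H=\omega_\mu$ on $\R^n$, $\mu\ge0$, and $\rho_\lambda=\lambda^n$. Put $P_\lambda=\beta^2(H/\lambda)$ and $B_\lambda(a,r)=\lambda^{-1/a}\rho_\lambda^{1/2-1/r}$. For admissible pairs $(a,r)$ and $(\tilde a,\tilde r)$ we have
\begin{align*}
\|P_\lambda e^{\pm itH}h\|_{L^a_tL^r}&\lesssim B_\lambda(a,r)\|h\|_{L^2},\\
\Big\|P_\lambda\int_0^t\frac{\sin(t-t')H}HF(t')\,dt'\Big\|_{L^a_tL^r}
&\lesssim\frac{B_\lambda(a,r)B_\lambda(\tilde a,\tilde r)}\lambda\|F\|_{L^{\tilde a'}_tL^{\tilde r'}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $U(t)=(\lambda/H)^{1/2}\beta(H/\lambda)e^{\pm itH}$, which is uniformly bounded on $L^2$. We claim that
\begin{equation}\label{ker}
\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim\rho_\lambda(1+\lambda|t-t'|)^{-(n-1)/2}.
\end{equation}
For $H=\omega_\mu$ we may assume $\mu\le2\lambda$. After rescaling, the phase is $\Phi(\xi)=((\mu/\lambda)^2+|\xi|^2)^{1/2}$ on the set $1/2\le\Phi\le2$. Its Hessian has $n-1$ eigenvalues equal to $1/\Phi$, so stationary phase gives \eqref{ker} uniformly in $\mu$. For $H=\Lambda$ we multiply these kernels by $e_j(y)e_j(y')$ and sum, using the standard bound $\sum_{\mu_j\le2\lambda}e_j(y)^2\lesssim(1+\lambda)^m$.

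Now rescale time by $\lambda$ and multiply the spatial measure by $\rho_\lambda$. Then \eqref{ker} becomes the truncated decay hypothesis of Keel and Tao \cite[Theorem 1.2]{KT}. That theorem gives the homogeneous and the retarded Strichartz estimates for all admissible pairs. Undoing the rescaling proves the lemma.
\end{proof}

\section{The nonlinearity on the domains of the powers of $A$}

We have $\cH^s\subset H^s(M)$ for $s\ge0$, and hence $\cH^s\subset L^\infty(M)$ for $s>m/2$. If $M$ is closed or $\sigma<3/2$, then $\cH^\sigma=H^\sigma(M)$. If $M$ has a boundary and $3/2<\sigma<7/2$, then $\cH^\sigma$ consists of the functions in $H^\sigma(M)$ with vanishing normal derivative. In both cases the norms are equivalent \cite{Gr}. We shall assume that
\begin{equation}\label{sig}
0<\sigma<p+\tfrac12,\qquad\text{and}\quad\sigma<\tfrac72,\ \sigma\ne\tfrac32\ \text{ if }\partial M\ne\emptyset .
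\end{equation}

By a theorem of Kateb \cite{K}, for $p>1$, $0<\sigma<p+1/2$ and real $h\in H^\sigma\cap L^\infty(\R^k)$,
\begin{equation}\label{kat}
\||h|^p\|_{H^\sigma}\lesssim\|h\|_{L^\infty}^{p-1}\|h\|_{H^\sigma}.
\end{equation}
By dilation, \eqref{kat} also holds with $\dot H^\sigma$ on both sides. It carries over to $M$ by a partition of unity and an extension operator bounded on both $H^\sigma$ and $L^\infty$. We need a version whose right side vanishes on constants.

\begin{lemma}\label{comp}
Assume \eqref{sig}, $s\ge\sigma$ and $s>m/2$. For real $h\in\cH^s$,
\begin{equation}\label{c1}
\|\Pi^\perp|h|^p\|_{\cH^\sigma}\lesssim\|h\|_{L^\infty}^{p-1}\|\Pi^\perp h\|_{\cH^s}.
\end{equation}
In particular, $\||h|^p\|_{\cH^\sigma}\lesssim\|h\|_{\cH^s}^p$.
\end{lemma}

\begin{proof}
The eigenfunction expansion of $h$ converges in $\cH^s$, and hence uniformly. By lower semicontinuity of the norm, we may assume that it is finite. Then $|h|^p$ is of class $C^1$, satisfies the Neumann condition, and lies in $H^\sigma$ by \eqref{kat}. So it lies in $\cH^\sigma$, and it suffices to estimate its $H^\sigma$ norm modulo constants. Write $h=h_0+v$ with $v=\Pi^\perp h$. We may assume $v\ne0$.

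If $|h_0|\le2\|v\|_{L^\infty}$, then $\|h\|_{H^\sigma}\lesssim\|v\|_{\cH^s}$, and \eqref{kat} gives \eqref{c1}. Otherwise
\[
|h|^p-|h_0|^p=|h_0|^pG(v/h_0),
\]
where $G\in C_0^\infty(\R)$ equals $(1+z)^p-1$ for $|z|\le1/2$. Moser's inequality gives $\|G(v/h_0)\|_{H^\sigma}\lesssim\|v\|_{H^\sigma}/|h_0|$. As $|h_0|\le\|h\|_{L^\infty}$, we obtain \eqref{c1} again.
\end{proof}

\begin{lemma}\label{choice}
Under the assumptions of Theorem \ref{main} or \ref{blow}, and if $p\le p_*$, there are $s,\sigma$ satisfying \eqref{sig}, $s>m/2$ and $\sigma\le s\le\sigma+\nu$.
\end{lemma}

\begin{proof}
If $m<2p+1$, take $s=\sigma$ slightly larger than $m/2$, noting that $m\le6$ when there is a boundary. The only other case is $n=3$, $m=6$, $M$ closed and $1+\sqrt2<p\le5/2$. There $d=2/q$ and $\nu=2-8\delta\ge2/7$, so we can take $\sigma=2.9$ and $s=3.1$.
\end{proof}

Whenever $p\le p_*$, the numbers $s$ and $\sigma$ are fixed as in this lemma.

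\section{Weighted space-time estimates}

In this section we consider the two cases
\begin{enumerate}
\item[(G)] $p_S(n)<p<p_*$ and $p\ge1+4/n$;
\item[(B)] $1<p<\min\{2,1+4/n\}$.
\end{enumerate}
Put $b=\min\{\gamma,1/(2q)\}$ and $\kappa_+=\max\{\kappa,0\}$. By \eqref{id}, we have $b=\gamma$, $d=2/q$ in case (G), and $b=1/(2q)$, $d=n\delta$ in case (B). In both cases
\begin{equation}\label{b}
0<pb<\frac1q,\qquad 2(\gamma-b)+\frac2q-d=\kappa_+ .
\end{equation}
The bound on $pb$ follows from \eqref{str} in case (G), and from $p<2$ in case (B).

We decompose $K_T$ in two ways. For integers $j,k\ge0$ let
\[
D_j=K_T\cap\{2^j\le\Omega<2^{j+1}\},\qquad E_k=K_T\cap\{2^k\le1+t<2^{k+1}\}.
\]
Since $1+t\le\Omega\lesssim(1+t)^2$,
\begin{equation}\label{meet}
D_j\cap E_k\ne\emptyset\quad\Longrightarrow\quad 2^k\le2^j\lesssim2^{2k}\le(1+T)^2 .
\end{equation}
Define
\begin{align*}
\|u\|_{X_T}&=(1+T)^{2(\gamma-b)}\sup_j2^{jb}\|u\|_{L^q(D_j;\cH^s)},\\
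\|u\|_{Y_T}&=\sup_k2^{k(d-1/q)}\|u\|_{L^q(E_k;\cH^s)}.
\end{align*}
Taking suprema rather than sums is what allows $p=1+4/n$ in case (G).

\begin{lemma}\label{emb}
In cases (G) and (B),
\begin{gather}
\|u\|_{L^q(E_k;\cH^s)}\lesssim2^{-k\gamma}\|u\|_{X_T},\label{e1}\\
\|u\|_{X_T}\lesssim(1+T)^{\kappa_+}\|u\|_{Y_T},\label{e2}\\
\|\Pi u^0\|_{X_T}\lesssim(1+T)^{\kappa_+},\qquad\|\Pi^\perp u^0\|_{Y_T}\lesssim1.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{meet}, summation over $j\ge k$ bounds the left side of \eqref{e1} by a multiple of $2^{-kb}(1+T)^{-2(\gamma-b)}\|u\|_{X_T}$. This gives \eqref{e1}, since $2^k\le1+T$ when $E_k\ne\emptyset$.

Next, $d\le2/q$ implies
\[
\|u\|_{L^q(E_k;\cH^s)}\le(1+T)^{2/q-d}\,2^{-k/q}\|u\|_{Y_T}.
\]
Summing over the $k$ with $2^{2k}\gtrsim2^j$, we find
\[
\|u\|_{L^q(D_j;\cH^s)}\lesssim(1+T)^{2/q-d}\,2^{-j/(2q)}\|u\|_{Y_T}.
\]
Now \eqref{e2} follows from $b\le1/(2q)$ and \eqref{b}.

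The second estimate in \eqref{e3} follows from \eqref{d2}. For the first, put $\tau=t+R+1-|x|\ge1$ and $\alpha=q(n-1)/2-qb$. By \eqref{free},
\begin{equation}\label{e4}
\|\Omega^b\Pi u^0\|_{L^q(K_T)}^q\lesssim\int_{K_T}(1+t)^{-\alpha}\tau^{-\alpha}\,dx\,dt .
\end{equation}
In case (G), \eqref{str} gives $\alpha=n-1+\frac{(n-1)(p-1)}2-q\gamma>n$. The $x$-integral is then $O((1+t)^{n-1-\alpha})$, so \eqref{e4} is bounded in $T$. In case (B) we have $\alpha\ge p/2$ and $p/2<1$. The $x$-integral is at most a multiple of
\[
(1+t)^{n-\alpha-p/2}=(1+t)^{(p-1)\kappa-1}.
\]
So \eqref{e4} is $O((1+T)^{(p-1)\kappa})$. Since $2(\gamma-b)=2\kappa/q$, this proves \eqref{e3}.
\end{proof}

We now estimate the two components of the Duhamel term.

\begin{prop}\label{wave}
In cases (G) and (B), if $u\in L^q(K_T;\cH^s)$ is supported in $K_T\times M$, then
\[
\|\Pi L|u|^p\|_{X_T}\lesssim\|u\|_{X_T}^p .
\]
\end{prop}

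\begin{proof}
Let $G=\Pi|u|^p$ and $W=\sup_i2^{ib}\|u\|_{L^q(D_i;\cH^s)}$. Since $|G|\lesssim\|u\|_{\cH^s}^p$ and $pq'=q$, we have $\|G\|_{L^{q'}(D_i)}\lesssim2^{-ipb}W^p$. By \eqref{b} there is $\theta>0$ with $pb+\theta<1/q$. We apply Proposition \ref{tat} to $1_{D_i}G$, with $\gamma_2=pb+\theta$ if $j\ge i$ and $\gamma_2=pb-\theta$ if $j<i$. This gives
\[
2^{j(pb-(p-1)\gamma)}\|L(1_{D_i}G)\|_{L^q(D_j)}\lesssim2^{-\theta|i-j|}W^p .
\]
Summing over $i$ and using $2^j\lesssim(1+T)^2$, we obtain
\[
2^{jb}\|LG\|_{L^q(D_j)}\lesssim2^{j(p-1)(\gamma-b)}W^p\lesssim(1+T)^{2(p-1)(\gamma-b)}W^p .
\]
It remains to multiply by $(1+T)^{2(\gamma-b)}$.
\end{proof}

\begin{prop}\label{KG}
Under the assumptions of Proposition \ref{wave},
\begin{equation}\label{k1}
\begin{aligned}
\|\Pi^\perp L|u|^p\|_{Y_T}&\lesssim\sum_k2^{k/q}\|\Pi^\perp|u|^p\|_{L^{q'}(E_k;\cH^\sigma)}\\
&\lesssim\|u\|_{X_T}^{p-1}\|\Pi^\perp u\|_{Y_T}.
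\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Let $F=\Pi^\perp|u|^p$. The first inequality follows from
\begin{equation}\label{k2}
\|L(1_{E_k}F)\|_{L^q(E_l;\cH^s)}\lesssim2^{l(1/q-d)}\,2^{k/q}\|F\|_{L^{q'}(E_k;\cH^\sigma)} .
\end{equation}
The left side of \eqref{k2} vanishes for $k>l$. For $k\le l-2$ we have $t-t'\ge2^{l-1}$ in the Duhamel integral, and \eqref{k2} follows from \eqref{d1} and H\"older's inequality in time. For $k=l-1,l$ we use \eqref{d1}, the bound
\[
(t-t')^{-d}\lesssim2^{l(2/q-d)}(t-t')^{-2/q},
\]
and the Hardy--Littlewood--Sobolev inequality.

By \eqref{c1}, H\"older's inequality and \eqref{e1},
\begin{align*}
2^{k/q}\|F\|_{L^{q'}(E_k;\cH^\sigma)}
&\lesssim2^{k/q}\|u\|_{L^q(E_k;\cH^s)}^{p-1}\|\Pi^\perp u\|_{L^q(E_k;\cH^s)}\\
&\lesssim2^{k(2/q-d-(p-1)\gamma)}\|u\|_{X_T}^{p-1}\|\Pi^\perp u\|_{Y_T}.
\end{align*}
Since $2/q-d-(p-1)\gamma=(n-1)\delta-d<0$, the sum over $k$ converges.
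\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with local existence and a continuation criterion.

\begin{thm}\label{local}
Let $1<p\le p_*$, and let $s,\sigma$ be as in Lemma \ref{choice}. There are $T^*\in(0,\infty]$ and a solution $u$ on $[0,T^*)$ with $u\in L^q(K_T;\cH^s)$ for all $T<T^*$. If $T^*<\infty$, then $u\notin L^q(K_{T^*};\cH^s)$. Solutions are unique in the class \eqref{class}. If $p=p_*$ and $\ep$ is small, then $T^*=\infty$.
\end{thm}

\begin{proof}
Let $\Sigma=K_T\cap\{t\ge T_0\}$. From \eqref{d3} and Lemma \ref{comp},
\begin{equation}\label{l1}
\|L(1_\Sigma|u|^p)\|_{L^q(\Sigma;\cH^s)}\lesssim C_T\|u\|^p_{L^q(\Sigma;\cH^s)}.
\end{equation}
From \eqref{d3} with both Sobolev indices equal to zero,
\begin{multline}\label{l2}
\|L(1_\Sigma(|u|^p-|v|^p))\|_{L^q(\Sigma;L^2)}\\
\lesssim C_T\big(\|u\|_{L^q(\Sigma;L^\infty)}+\|v\|_{L^q(\Sigma;L^\infty)}\big)^{p-1}\|u-v\|_{L^q(\Sigma;L^2)}.
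\end{multline}
Applying \eqref{l2} on successive short time intervals proves uniqueness.

Suppose that a solution $u\in L^q(K_{T_0};\cH^s)$ is given, where $T_0=0$ is allowed. Then $z=\ep u^0+L(1_{K_{T_0}}|u|^p)$ belongs to $L^q(K_{T_0+1};\cH^s)$. Given $\rho>0$, its norm on $\Sigma$ is at most $\rho$ if $T-T_0$ is small. For small $\rho$, \eqref{l1} shows that $v\mapsto z+L(1_\Sigma|v|^p)$ preserves the closed ball of radius $2\rho$ in $L^q(\Sigma;\cH^s)$. This ball is complete in the metric of $L^q(\Sigma;L^2)$ by Fatou's lemma, and the map is a contraction by \eqref{l2}. So $u$ extends beyond $T_0$. This proves existence and the criterion.

If $p=p_*$, then $C_T$ is independent of $T$ and $u^0\in L^q(K_\infty;\cH^s)$. The latter follows from \eqref{d2}, as $qd=2$, and from \eqref{free}, as $q(n-1)/2=n+1$. For small $\ep$ we may therefore take $T_0=0$ and $T=\infty$.
\end{proof}

\begin{prop}\label{apr}
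In cases (G) and (B) there is $c_0>0$ with the following property. If $\ep(1+T)^{\kappa_+}\le c_0$, then $T<T^*$ and
\begin{equation}\label{a1}
\|u\|_{X_T}\lesssim\ep(1+T)^{\kappa_+},\qquad\|\Pi^\perp u\|_{Y_T}\lesssim\ep .
\end{equation}
\end{prop}

\begin{proof}
For $T<T^*$ put $X(T)=\|u\|_{X_T}$ and $Y(T)=\|\Pi^\perp u\|_{Y_T}$. On bounded intervals only finitely many terms enter the suprema. So $X$ and $Y$ are finite and continuous, and $X(0)=0$. Equation \eqref{IE}, Lemma \ref{emb} and Propositions \ref{wave} and \ref{KG} give
\begin{align*}
Y&\le C\ep+CX^{p-1}Y,\\
X&\le C(1+T)^{\kappa_+}(\ep+Y)+CX^p .
\end{align*}
Define $a_0$ by $Ca_0^{p-1}=1/2$. Whenever $X(T)\le a_0$, we get
\[
Y(T)\le2C\ep,\qquad X(T)\le2C(1+2C)\,\ep(1+T)^{\kappa_+}.
\]
Choose $c_0$ with $2C(1+2C)c_0\le a_0/2$. By continuity, \eqref{a1} holds for every $T<T^*$ with $\ep(1+T)^{\kappa_+}\le c_0$. Since the $X_T$ norm controls the $L^q(K_T;\cH^s)$ norm, Theorem \ref{local} excludes a finite $T^*$ with $\ep(1+T^*)^{\kappa_+}\le c_0$.
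\end{proof}

Above the conformal power no weights are needed, as in the Euclidean case \cite{LS}.

\begin{prop}\label{super}
Theorem \ref{main} holds in case (i) when $p>p_*$.
\end{prop}

\begin{proof}
\emph{Case 1: $p>3$.} Let $N=n+m$. By (i) we can choose $\sigma>N/2-1$ satisfying \eqref{sig}. Then $\sigma>m/2\ge1/2$. Put $q_*=p_*+1$ and $Q=pq_*'>q_*$. With spatial norms taken on $\R^n\times M$, define
\[
\|u\|_Z=\|u\|_{L^Q_tL^Q}+\|u\|_{L^{p-1}_tL^\infty}+\|u\|_{L^\infty_tL^\infty}+\|\Lambda^\sigma u\|_{L^\infty_tL^2}.
\]
The pairs $(Q,Q)$, $(p-1,\infty)$, $(\infty,\infty)$, $(\infty,2)$ and $(q_*,q_*)$ are admissible.

For $\lambda\le1$ we have $B_\lambda(a,r)\sim\lambda^{n/2-n/r-1/a}$. The exponent equals $1/2$ for $(q_*,q_*)$, and it exceeds $1/2$ for the first three pairs. As also $\sigma>1/2$, Lemma \ref{loc} gives, for some $\theta>0$,
\[
\|P_\lambda LF\|_Z\lesssim\lambda^\theta\|F\|_{L^{q_*'}_tL^{q_*'}}\qquad(\lambda\le1).
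\]
For $\lambda\ge1$ we have $B_\lambda\lesssim\lambda^{N/2}$. Taking $(\tilde a,\tilde r)=(\infty,2)$ gives
\[
\|P_\lambda LF\|_Z\lesssim(\lambda^{N/2}+\lambda^\sigma)\lambda^{-1-\sigma}\|\Lambda^\sigma F\|_{L^1_tL^2}\qquad(\lambda\ge1).
\]
Both bounds are summable over dyadic $\lambda$. In the same way $\|u^0\|_Z<\infty$. Here, at low frequencies, we use $\|1_{\Lambda\le2\lambda}\,g\|_{L^2}\lesssim\lambda^{n/2}\|g\|_{L^1}$.

We have $\|\Lambda^\sigma h\|_{L^2}\sim\|\omega_0^\sigma h\|_{L^2}+\|A^{\sigma/2}h\|_{L^2}$. Apply the homogeneous form of \eqref{kat} for fixed $y$, and \eqref{c1} with $s=\sigma$ for fixed $x$. This yields
\[
\|\Lambda^\sigma|u(t)|^p\|_{L^2}\lesssim\|u(t)\|_{L^\infty}^{p-1}\|\Lambda^\sigma u(t)\|_{L^2}
\]
for $u$ supported in $K_\infty\times M$. Consequently $\|L|u|^p\|_Z\lesssim\|u\|_Z^p$. For small $\ep$, the Picard iterates of \eqref{IE} are thus bounded in $Z$, and in particular uniformly bounded. Since $|u|^p$ is Lipschitz on bounded sets, they converge in $C([0,T];L^2)$ for every $T$. The limit is a bounded global solution.

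\emph{Case 2: $p\le3$.} Then $n=4$ and $7/3<p\le3$. Let $\vartheta=(3-p)/(p-1)\in[0,1/2)$, and set
\[
\frac1{\tilde a}=\frac{3\vartheta}5,\qquad\frac1{\tilde r}=\frac12-\frac{2\vartheta}5,\qquad a=p\tilde a',\qquad r=p\tilde r'.
\]
The pair $(\tilde a,\tilde r)$ is admissible. So is $(a,r)$, because $a,r>2$ and $\frac1a+\frac3{2r}=\frac7{4p}<\frac34$. For $H=\omega_\mu$ one computes $B_\lambda(\tilde a,\tilde r)=\lambda^\vartheta$ and $B_\lambda(a,r)=\lambda^{1-\vartheta}$. By Lemma \ref{loc} and the Littlewood--Paley inequality, the Duhamel operator of mass $\mu=0$ or $\mu=1$ maps $L^{\tilde a'}_tL^{\tilde r'}_x$ to $L^a_tL^r_x$. By scaling, its norm is the same for all $\mu>0$.

Since $m\le5<2p+1$, we can take $s=\sigma>m/2$ satisfying \eqref{sig}. Minkowski's inequality and Lemma \ref{comp} give
\[
\|L|u|^p\|_{L^a_tL^r_x\cH^s}\lesssim\||u|^p\|_{L^{\tilde a'}_tL^{\tilde r'}_x\cH^s}\lesssim\|u\|^p_{L^a_tL^r_x\cH^s}.
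\]
The homogeneous estimate of Lemma \ref{loc}, applied to each mode, shows that $u^0\in L^a_tL^r_x\cH^s$. As in Theorem \ref{local}, the right side of \eqref{IE} is a contraction of a small ball of this space, in the metric of $L^a_tL^r_xL^2_y$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $n\le4$ we have $p_S(n)\ge1+4/n$, and for $n\ge5$ we have $1+4/n>p_S(n)$. So if $p<p_*$, each of (i) and (ii) implies (G). Then $\kappa_+=0$, and Proposition \ref{apr} gives $T^*=\infty$ for $\ep\le c_0$. The case $p=p_*$ is contained in Theorem \ref{local}, and the case $p>p_*$ in Proposition \ref{super}.
\end{proof}

\section{Proof of Theorem \ref{blow}}

We are in case (B), and the assertion is $T_\ep\sim\ep^{-1/\kappa}$. The lower bound follows from Proposition \ref{apr}.

For the upper bound we combine two classical devices. The test function method \cite{MP}, applied to the zero mode, shows that a long-lived solution is small in $L^p$. Pairing with a free Klein--Gordon wave, as in Glassey's work on the failure of scattering \cite{G1}, shows that a massive mode cannot be that small.

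Let $u$ be the solution on $[0,T_\ep)$, and put $F=|u|^p$. If $\psi(t,x)$ is smooth and vanishes for $t\ge T'$, with some $T'<T_\ep$, then \eqref{IE} gives for every $j\ge0$
\begin{multline}\label{weak}
\ep\int_{\R^n}\big(g_j\psi(0)-f_j\partial_t\psi(0)\big)\,dx+\iint F_j\psi\,dx\,dt\\
=\iint u_j(\partial_t^2-\Delta_x+\mu_j^2)\psi\,dx\,dt .
\end{multline}
No decay of $\psi$ in $x$ is needed, because of the support of $u$. Take a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\chi=\zeta^\ell$ with an integer $\ell\ge2p'$, so that $|\chi''|\lesssim\chi^{1/p}$. Put
\[
J(S)=\int_{K_S\times M}|u|^p .
\]

\begin{lemma}\label{test}
If $1\le S<T_\ep/2$, then $J(S)\lesssim S^{n/2-1}(\ep+S^{-\kappa})$.
\end{lemma}

\begin{proof}
Use \eqref{weak} with $j=0$ and $\psi=\chi(t/S)$. For $I=\int|u|^p\psi$, H\"older's inequality gives
\[
I\lesssim\ep+S^{-2+(n+1)/p'}I^{1/p}.
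\]
Hence $J(S)\le I\lesssim\ep+S^{n+1-2p'}$. Finally, $n+1-2p'=n/2-1-\kappa$ and $n\ge2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{blow}]
Choose $j\ge1$ such that
\[
c_1:=\|f_j\|_{L^2}^2+\|g_j\|_{L^2}^2>0 .
\]
Let $\varphi$ solve $(\partial_t^2-\Delta_x+\mu_j^2)\varphi=0$ with $\varphi(0)=g_j$ and $\partial_t\varphi(0)=-f_j$. Since $\mu_j>0$, the usual decay and energy estimates give
\begin{equation}\label{phi}
|\varphi|+|\partial_t\varphi|\lesssim(1+t)^{-n/2},\qquad\|\varphi(t)\|_{L^q}\lesssim1 .
\end{equation}
Let $\eta\in(0,c_0]$, to be fixed independently of $\ep$, and define $T_1$ by $\ep(1+T_1)^\kappa=\eta$. For small $\ep$ we have $T_1\ge1$. If $T_\ep\le8T_1$, there is nothing to prove. Otherwise take any $T$ with $T_1\le T<T_\ep/8$. Using \eqref{weak} with $\psi=\chi(t/T)\varphi$, and then \eqref{phi}, we find
\begin{equation}\label{three}
c_1\ep\le C(I_1+I_2+I_3),
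\end{equation}
where $C$ is independent of $\eta$ and
\begin{gather*}
I_1=\int_{K_{T_1}}|F_j\varphi|,\qquad
I_2=\int_{(K_{2T}\setminus K_{T_1})\times M}t^{-n/2}|u|^p,\\
I_3=T^{-1-n/2}\int_{K_{2T}\times M}|u| .
\end{gather*}

By uniqueness, $u$ satisfies \eqref{a1} on $[0,T_1]$. We have $|F_j|\le\|\Pi^\perp F\|_{\cH^\sigma}$ and $\|\varphi\|_{L^q(E_k)}\lesssim2^{k/q}$. So the second inequality in \eqref{k1} gives
\[
I_1\lesssim\|u\|_{X_{T_1}}^{p-1}\|\Pi^\perp u\|_{Y_{T_1}}\lesssim\eta^{p-1}\ep .
\]
We fix $\eta$ so small that $CI_1\le c_1\ep/4$.

Next, cover $[T_1,2T]$ by the intervals $[S/2,S]$ with $S=2^iT_1\le4T$, $i\ge1$. By Lemma \ref{test},
\[
I_2\lesssim\sum_SS^{-1}(\ep+S^{-\kappa})\lesssim T_1^{-1}(1+\eta^{-1})\,\ep .
\]
Since $T_1\to\infty$ as $\ep\to0$, we have $CI_2\le c_1\ep/4$ for small $\ep$.

Finally, H\"older's inequality and Lemma \ref{test} give
\[
I_3\lesssim T^{-1-n/2+(n+1)/p'}J(2T)^{1/p}\lesssim T^{-\kappa/p'}(\ep+T^{-\kappa})^{1/p}.
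\]
Thus \eqref{three} becomes
\[
\ep T^\kappa\lesssim(1+\ep T^\kappa)^{1/p}.
\]
As $p>1$, it follows that $\ep T^\kappa\lesssim1$. This holds for every $T\in[T_1,T_\ep/8)$, so $T_\ep\lesssim\ep^{-1/\kappa}$.
\end{proof}

\end{document}
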